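# A short proof of the rank-reducing spectral sequence for symplectic 𝔰𝔩(n) homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishahi, Hendricks and Mak constructed a spectral sequence from the symplectic $\mathfrak{sl}(n)$ homology of a knot to the sum of its symplectic $\mathfrak{sl}(k)$ and $\mathfrak{sl}(n-k)$ homologies. Their proof needs a new localization theorem and a long computation of polarizations. We deduce the result from the original localization theorem of Seidel and Smith, using a Thom isomorphism and a circle action.

## 1. Introduction

All Floer cohomology has $\mathbb F_2$ coefficients. Write $H_{n,symp}$ for Manolescu's symplectic $\mathfrak{sl}(n)$ homology [M], with $H_{1,symp}=\mathbb F_2$.

**Theorem 1** ([AHM, Theorem 1.1]). *Let $\kappa\subset S^3$ be a knot and let $0<k<n$. There is a spectral sequence with $E^1$ page $H_{n,symp}(\kappa)\otimes\mathbb F_2[\theta,\theta^{-1}]$ and $E^\infty$ page isomorphic to*
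$$\big(H_{k,symp}(\kappa)\oplus H_{n-k,symp}(\kappa)\big)\otimes\mathbb F_2[\theta,\theta^{-1}].$$

**Previous work.** The case $n=2$ is due to Hendricks, Lipshitz and Sarkar [HLS, Theorem 7.16]. For the combinatorial analogues, see [RW] and its references. To my knowledge, the only proof of the general case is that of [AHM].

That proof uses an involution of Manolescu's manifold $\mathcal Y$. In general, neither the localization theorem of Seidel and Smith [SS2] nor Large's extension [L] applies to this involution. The authors therefore adapt the proof in [SS2] to "stable normal real polarizations" [AHM, §2.2]. They construct such a polarization by matrix computations, and compare it with the Lagrangians by degenerating through partial Grothendieck resolutions [AHM, §4.3].

**What is new.** The contribution of this paper is a proof of Theorem 1 that omits all three of these steps. It rests on two observations.

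1. We can replace $\mathcal Y$ by a bundle of Milnor fibres over it, without changing Floer cohomology either in the whole space or in the fixed locus. For a natural choice of bundle, the normal bundle of the new fixed locus is trivial.
2. The involution belongs to a circle action with weights $0,\pm1$. This forces the normal Gauss maps of the Lagrangians to factor through a unitary group. They are then stably null-homotopic because the fixed Lagrangians have no odd cohomology, so they never need to be computed.

The theorem of Seidel and Smith then applies as published. Apart from standard facts, our only inputs are that theorem and Manolescu's construction, both recalled in §2.

**Borrowed ideas.** The involution, and the reason why only two fixed components contribute for a knot, come from [AHM]. So does the idea of considering Hermitian endomorphisms of eigenspaces. That paper also uses the vanishing of odd $K$-theory, and mentions the circle action in a remark. The use of $K$-theory to produce stable normal trivializations goes back to Hendricks [H]. Our Thom isomorphism is a variant of the fibred $A_2$ argument used for Markov invariance in [SS1], and a twisted form of the stabilization by $\mathbb C^l$ in [SS2].

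## 2. The two inputs

### 2.1. Seidel–Smith localization

By a *Stein domain* $(W,\Phi)$ we mean a compact regular sublevel set of a strictly plurisubharmonic function $\Phi$ on a complex manifold. It carries the Liouville form $-d^c\Phi$ and the Kähler form $-dd^c\Phi$. We need the following special case of the localization theorem.

**Theorem 2** ([SS2, Definition 18 and Theorem 20]). *Let $\iota$ be a holomorphic involution of a Stein domain $(W,\Phi)$ preserving $\Phi$. Let $L_0,L_1$ be invariant closed exact Lagrangians in the interior of $W$. Let $N$ be the normal bundle of the fixed locus $W^\iota$, and let $N_j\subset N|_{L_j^\iota}$ be the normal bundle of $L_j^\iota$ in $L_j$.*

*Suppose there is a unitary trivialization $N\oplus\underline{\mathbb C}^l\cong\underline{\mathbb C}^D$ in which $N_0\oplus\underline{\mathbb R}^l$ and $N_1\oplus i\underline{\mathbb R}^l$ are homotopic, through Lagrangian subbundles, to $\underline{\mathbb R}^D$ and $i\underline{\mathbb R}^D$ respectively. Then there is a spectral sequence with*
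$$E^1=HF(L_0,L_1)\otimes\mathbb F_2[\theta,\theta^{-1}],\qquad E^\infty\cong HF(L_0^\iota,L_1^\iota)\otimes\mathbb F_2[\theta,\theta^{-1}].$$

This is the spectral sequence of the Borel Floer complex with $\theta$ inverted. The fixed locus need not be connected (see also [L, §1.1]). In our application all its components have the same dimension.

### 2.2. Manolescu's construction

We follow [M, §§3, 4, 7], using $\mathfrak{gl}$ in place of $\mathfrak{sl}$ as in [AHM]. Fix the number $m$ of strands.

**The manifolds.** Let $\mathcal S_n\subset\mathfrak{gl}_{mn}$ be the affine space of matrices
$$Y=\begin{pmatrix}Y_1&I&&\\ \vdots&&\ddots&\\ Y_{m-1}&&&I\\ Y_m&0&\cdots&0\end{pmatrix},\qquad Y_j\in\mathfrak{gl}_n .$$
We identify $Y$ with the monic matrix polynomial $P(x)=x^mI-Y_1x^{m-1}-\dots-Y_m$. Solving $Yv=av$ block by block shows that $\ker(Y-a)\cong\ker P(a)$.

A *configuration* $\tau$ consists of $2m$ distinct complex numbers, divided into two sets $\{\lambda_1,\dots,\lambda_m\}$ and $\{\mu_1,\dots,\mu_m\}$. Put
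$$\mathcal Y_{n,\tau}=\{P\in\mathcal S_n:\ \dim\ker P(\lambda_j)=1,\ \operatorname{rank}P(\mu_j)=1\text{ for all }j\}.$$
This is the intersection of $\mathcal S_n$ with the conjugacy class of diagonalizable matrices having eigenvalues $\lambda_j$ of multiplicity $1$ and $\mu_j$ of multiplicity $n-1$. These smooth affine varieties form a fibre bundle over the space of configurations. For $n=1$ they are points.

The Kähler form is $\Omega=-dd^c\psi$, where
$$\psi(P)=\sum_{j=1}^m\ \sum_{y\text{ an entry of }Y_j}\psi_j(y).$$
Here $\psi_j$ is an exhausting, strictly subharmonic smoothing of $|y|^{2\beta/j}$, for a fixed $\beta>m$. Averaging over rotations, we take each $\psi_j$ to depend only on $|y|$. We use the same $\psi_j$ for every $n$.

*Rescaled parallel transport* along a path of configurations is the flow of $H-cZ$, followed by the time-$c$ flow of $Z$. Here $H$ is the lift of the velocity vector that is $\Omega$-orthogonal to the fibres, and $Z$ is the fibrewise Liouville field. On any given compact set, this is a well-defined symplectic embedding for all large $c$.

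**The Lagrangians.** A *matching* $\mathfrak m$ on $\tau$ is a set of $m$ disjoint arcs, each joining a $\lambda$ to a $\mu$. Manolescu associates to it an iterated vanishing cycle $L_n(\mathfrak m)\cong(\mathbb{CP}^{n-1})^m$ in $\mathcal Y_{n,\tau}$, well defined up to Hamiltonian isotopy.

We use the equivalent description in which all the arcs are collapsed at once. One takes the product of the standard vanishing cycles in a local product chart, and corrects the Kähler form by Moser's method. See [M, Lemmas 3.7, 4.12, 7.4 and their proofs], reviewed in [AHM, §3.4]. The vanishing cycle is defined without reference to a chart, so we may use the explicit chart below.

*Step 1.* Choose an interior point $a_j$ on the $j$th arc. The map
$$(A_1,\dots,A_m)\longmapsto (x-A_1)\cdots(x-A_m) \tag{1}$$
is a holomorphic chart for $\mathcal S_n$ on a small ball centred at $(a_1I,\dots,a_mI)$. Indeed, its derivative there is $(\dot A_j)\mapsto-\sum_j\dot A_j\prod_{h\ne j}(x-a_h)$, which is invertible by Lagrange interpolation.

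Shrink the $j$th arc to a very short subarc around $a_j$, and now write $\lambda_j,\mu_j$ for its endpoints. This moves $\tau$ along a path to a configuration $\sigma$. For $x$ near $a_j$, all factors in (1) except the $j$th are invertible. So in the chart, $\mathcal Y_{n,\sigma}$ is the set where each $A_j$ is conjugate to $\operatorname{diag}(\lambda_j,\mu_j,\dots,\mu_j)$. It contains
$$\Lambda_n=\{(A_j):\ A_j=\mu_jI+(\lambda_j-\mu_j)\Pi_j,\ \ \Pi_j\text{ the orthogonal projection onto a line in }\mathbb C^n\}.$$
This copy of $(\mathbb{CP}^{n-1})^m$ is Lagrangian for the flat Kähler form $\Omega_0$ of the chart.

*Step 2.* Let $\eta$ be the radial primitive of $\Omega-\Omega_0$ on the ball. Move $\Lambda_n$ by the vector field $X_s$ on $\mathcal Y_{n,\sigma}$ defined by
$$\big((1-s)\Omega_0+s\Omega\big)(X_s,\cdot)=-\eta\quad\text{on }T\mathcal Y_{n,\sigma},\qquad 0\le s\le1.$$
All these forms are Kähler and $\eta$ vanishes at the centre. Hence $|X_s|$ is at most a constant times the distance to the centre, uniformly in $\sigma$. If the subarcs are short, the flow therefore exists until $s=1$, and it produces an $\Omega$-Lagrangian.

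*Step 3.* Carry this Lagrangian back to $\mathcal Y_{n,\tau}$ by rescaled parallel transport. The result is $L_n(\mathfrak m)$. It is exact, being simply connected.

The result depends smoothly on the short subarcs, so their choice does not affect its isotopy class. We use the same subarcs for every $n$.

A braid presentation of a link $\kappa$ gives two matchings $\mathfrak m_0,\mathfrak m_1$ on one configuration $\tau$. Drawing $\mathfrak m_0$ over $\mathfrak m_1$ gives a diagram of $\kappa$. Up to a grading shift,
$$H_{n,symp}(\kappa)=HF\big(L_n(\mathfrak m_0),L_n(\mathfrak m_1)\big).$$

## 3. The fixed locus

Let $\mathbb T$ be the unit circle. An element $\zeta\in\mathbb T$ acts on $\mathbb C^n=\mathbb C^k\oplus\mathbb C^{n-k}$ by $\operatorname{diag}(\zeta I_k,I_{n-k})$. It acts diagonally on $(\mathbb C^n)^m$, and by conjugation on $\mathfrak{gl}_{mn}$. This action preserves $\mathcal S_n$, each $\mathcal Y_{n,\tau}$, and $\psi$.

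Let $\iota$ be the action of $-1$. The weights on $\mathfrak{gl}_{mn}$ are $0,\pm1$, so $\iota$ and $\mathbb T$ have the same fixed points. In $\mathcal S_n$ these are the block diagonal polynomials $P=P'\oplus P''$, with blocks of sizes $k$ and $n-k$.

**Lemma 3.** *The Lagrangians $L_j=L_n(\mathfrak m_j)$ are $\mathbb T$-invariant, and each component of $L_j^\iota$ is a product of complex projective spaces. If $\kappa$ is a knot, then*
$$HF(L_0^\iota,L_1^\iota)\cong H_{k,symp}(\kappa)\oplus H_{n-k,symp}(\kappa).$$

*Proof.* The chart (1) is equivariant and $\Lambda_n$ is invariant. The vector fields in Steps 2 and 3 are determined by invariant forms, so they are invariant too. Thus $L_n(\mathfrak m)$ is invariant and equivariantly diffeomorphic to $\Lambda_n$. A point of $\Lambda_n$ is fixed exactly when each line $\operatorname{im}\Pi_j$ lies in $\mathbb C^k$ or in $\mathbb C^{n-k}$. This proves the first assertion.

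A fixed point $P'\oplus P''$ of $\mathcal Y_{n,\tau}$ colours the points of $\tau$ by
$$e(\lambda_j)=\dim\ker P'(\lambda_j)\in\{0,1\},\qquad e(\mu_j)=\operatorname{rank}P'(\mu_j)\in\{0,1\}.$$
At each point of $\tau$, the ranks of $P'$ and $P''$ are lower semicontinuous and have constant sum. So the colouring is locally constant, even as $\tau$ varies, and Steps 2 and 3 preserve it.

At a fixed point of $\Lambda_n$, both ends of the $j$th arc have colour $1$ if $\operatorname{im}\Pi_j\subset\mathbb C^k$, and both have colour $0$ otherwise. Hence a colouring that occurs on both $L_0^\iota$ and $L_1^\iota$ agrees at the two ends of every arc of $\mathfrak m_0$ and of $\mathfrak m_1$. For a knot these arcs form a single cycle, so the colouring is constant. Only the open and closed subsets $\{e\equiv1\}$ and $\{e\equiv0\}$ of the fixed locus can therefore contribute to $HF(L_0^\iota,L_1^\iota)$.

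If $e\equiv1$, then $P'\in\mathcal Y_{k,\tau}$, and the monic polynomial $P''$ vanishes at every $\mu_j$. So $\{e\equiv1\}$ is the image of the embedding
$$f:\mathcal Y_{k,\tau}\to\mathcal Y_{n,\tau},\qquad f(P')=P'\oplus\prod_j(x-\mu_j)\,I_{n-k}.$$
We claim that $f^{-1}(L_n(\mathfrak m))=L_k(\mathfrak m)$. In the charts (1), the map $f$ is $A_j'\mapsto A_j'\oplus\mu_jI$, so $f^{-1}(\Lambda_n)=\Lambda_k$.

For arbitrary $A'_j$ and $\mu_j$, both $\psi$ and the flat potential take the following form at $(A'_j\oplus\mu_jI)$: the corresponding rank $k$ potential, plus a function of the $\mu_j$ alone. Hence $\Omega$, $\Omega_0$ and $\eta$ pull back under $f$ to their rank $k$ versions on each fibre. The statement about $\psi$ holds globally, and adding a function on the base to $\psi$ changes neither $H$ nor $Z$.

The rank $n$ fields $X_s,H,Z$ are tangent to the fixed locus, by invariance. Along the image of $f$ they thus satisfy the equations defining the rank $k$ fields. So $f$ intertwines Steps 2 and 3, which proves the claim.

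It follows that $\{e\equiv1\}$ contributes $H_{k,symp}(\kappa)$. This includes $k=1$, when the manifold and both Lagrangians are a single point. Exchanging the two blocks replaces $e$ by $1-e$, so $\{e\equiv0\}$ contributes $H_{n-k,symp}(\kappa)$. ∎

## 4. A Thom isomorphism

This section involves no group action. Let $M$ be a complex manifold with an exhausting strictly plurisubharmonic function $\psi$, and let $L_0,L_1$ be closed exact Lagrangians. Subtracting a constant, assume that $\psi<0$ on $L_0\cup L_1$.

Let $\pi:E\to M$ be a Hermitian holomorphic vector bundle. Suppose that, as a Hermitian bundle, it is the complexification of a real subbundle $E_{\mathbb R}$ that is preserved by the Chern connection $\nabla$. Let $Q$ be the complex quadratic form on $E$ that equals $|\xi|^2$ on $E_{\mathbb R}$. It is parallel, and hence holomorphic. Define
$$\begin{aligned}
\widehat M&=\{(\xi,z)\in E\times\mathbb C:\ Q(\xi)=z-z^3\},\\
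\widehat L_0&=\{(\xi,z)\in\widehat M:\ \xi\in E_{\mathbb R}|_{L_0},\ z\in[0,1]\},\\
\widehat L_1&=\{(\xi,z)\in\widehat M:\ \xi\in iE_{\mathbb R}|_{L_1},\ z\in[-1,0]\},\\
\Phi&=\psi\circ\pi+\epsilon\log(1+|\xi|^2+|z|^2).
\end{aligned}$$
The roots of $z-z^3$ are simple. So $\widehat M$ is a smooth hypersurface, and $\widehat L_j$ is a smooth $S^r$-bundle over $L_j$, where $r=\operatorname{rank}E$. We identify $M$ with $\{\xi=0,\ z=0\}\subset\widehat M$. Dimensions and ranks may vary between components of $M$.

**Proposition 4.** *Let $\epsilon>0$ be sufficiently small, and let $b\in(0,1)$ be a regular value of $\Phi|_{\widehat M}$. Then $W=\widehat M\cap\{\Phi\le b\}$ is a Stein domain, the $\widehat L_j$ are closed exact Lagrangians in its interior, and*
$$HF(\widehat L_0,\widehat L_1)\cong HF(L_0,L_1).$$

*Proof. The domain.* The form $-dd^c\log(1+|\xi|^2+|z|^2)$ extends smoothly to the projective completion $\mathbb P(E\oplus\underline{\mathbb C}^2)$. On each fibre it is a Fubini–Study form. By compactness, $\Phi$ is strictly plurisubharmonic over $\{\psi\le1\}$ for small $\epsilon$. The set $W$ is compact and lies over $\{\psi<1\}$, so it is a Stein domain. For small $\epsilon$ we also have $\Phi<0$ on $\widehat L_0\cup\widehat L_1$.

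*The Lagrangians.* The one-form $d^c|\xi|^2$ is a constant multiple of $\operatorname{Im}\langle\xi,\nabla\xi\rangle$. It therefore vanishes on the total spaces of the parallel subbundles $E_{\mathbb R}$ and $iE_{\mathbb R}$. Similarly, $d^c|z|^2$ vanishes on $\mathbb R$. So $d^c\Phi|_{\widehat L_j}$ is the pullback of $d^c\psi|_{L_j}$, which is exact. Having half dimension, $\widehat L_j$ is an exact Lagrangian.

*Generators.* By the previous paragraph, a small exact isotopy of $L_1$ lifts to one of $\widehat L_1$. We may thus assume that $L_0$ and $L_1$ are transverse. An intersection point of $\widehat L_0$ and $\widehat L_1$ has $z=0$ and $\xi=0$, so $\widehat L_0\cap\widehat L_1=L_0\cap L_1$. These intersections are transverse, because at such a point
$$T\widehat M=TM\oplus E,\qquad T\widehat L_0=TL_0\oplus E_{\mathbb R},\qquad T\widehat L_1=TL_1\oplus iE_{\mathbb R}.$$

*Strips.* Choose a regular family $J_t$ for $(L_0,L_1)$ that is a $C^\infty$-small, compactly supported perturbation of the complex structure of $M$. By the maximum principle, its Floer strips lie in $\{\psi<0\}$, and hence in $W$.

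Let $\widehat J_t$ be the almost complex structure on $E\times\mathbb C$ given by $J_t$ on the $\nabla$-horizontal spaces and by $i$ on the fibres. Both $Q$ and $z$ are $\widehat J_t$-holomorphic, so $\widehat J_t$ preserves $T\widehat M$. On the compact set $W$ it is close to the integrable structure. It therefore tames $-dd^c\Phi$ and keeps $\Phi$ strictly plurisubharmonic. So it computes Floer cohomology, provided it is regular.

A $\widehat J_t$-holomorphic Floer strip consists of a $J_t$-holomorphic strip $u:\mathbb R\times[0,1]\to M$, a holomorphic function $z$, and a section $\xi$ of $u^*E$ satisfying
$$\nabla_s\xi+i\nabla_t\xi=0,\qquad \xi(s,0)\in E_{\mathbb R},\qquad \xi(s,1)\in iE_{\mathbb R},\qquad \lim_{s\to\pm\infty}\sup_t|\xi(s,t)|=0. \tag{2}$$

We claim that, *for any smooth map $u$, the only solution of (2) is $\xi=0$.* The function $Q(\xi)$ is holomorphic on the strip, real on the boundary, and tends to zero at both ends. The maximum principle gives $\operatorname{Im}Q(\xi)=0$, so $Q(\xi)$ is constant, and hence zero. On the boundary we have $Q(\xi)=\pm|\xi|^2$, so $\xi$ vanishes there. A holomorphic section vanishing along a boundary arc is zero by unique continuation. This proves the claim.

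Now $z-z^3=Q(\xi)=0$, and $z\to0$ at the ends, so $z=0$. The strips in $W$ are therefore exactly the strips in $M$.

*Regularity.* At such a strip $u$, the linearized operator is $D_u\oplus D$. Here $D_u$ is the linearized operator in $M$, which is surjective, and $D=\nabla_s+i\nabla_t$ has the boundary conditions in (2). The boundary conditions are transverse at the ends. So $D$ is Fredholm, and elements of its kernel and cokernel are smooth and decay exponentially.

The cokernel is the kernel of the formal adjoint $-\nabla_s+i\nabla_t$, with the same boundary conditions. The substitution $s\mapsto-s$ turns this problem into (2) for the map $u(-s,t)$. By the claim, the cokernel is zero.

Thus $\widehat J_t$ is regular, and the two Floer complexes coincide. ∎

## 5. Proof of Theorem 1

Write $\mathcal Y=\mathcal Y_{n,\tau}$ and $\mathfrak g=\mathfrak{gl}_{mn}$, and let $L_0,L_1$ be as in Lemma 3.

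### 5.1. The bundle

For $\alpha\in\tau$, the eigenspaces $\ker(Y-\alpha)$ form a holomorphic subbundle $F_\alpha$ of $\mathcal Y\times\mathbb C^{mn}$. Give it the induced Hermitian metric. Put
$$E=\bigoplus_{\alpha\in\tau}\operatorname{End}(F_\alpha),$$
with the direct sum of the Hilbert–Schmidt metrics. Let $E_{\mathbb R}$ consist of the tuples of self-adjoint endomorphisms. The Chern connection on $\operatorname{End}(F_\alpha)$ is induced by the unitary Chern connection on $F_\alpha$, so it preserves $E_{\mathbb R}$. All these data are $\mathbb T$-equivariant.

Let $V\subset\mathfrak g$ be the space of matrices supported in the first block column. This is the tangent space of $\mathcal S_n$. If $B\in\mathfrak g$ has block columns $B_1,\dots,B_m$, then for $j\ge2$ the $j$th block column of $[Y,B]$ is $YB_j-B_{j-1}$. These columns can be prescribed arbitrarily, so $V+[Y,\mathfrak g]=\mathfrak g$. Since $[Y,\mathfrak g]$ is the tangent space of the conjugacy class of $Y$, we obtain an exact sequence
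$$0\to T_Y\mathcal Y\to V\to\mathfrak g/[Y,\mathfrak g]\to0.$$
Because $Y$ is diagonalizable, $[Y,\mathfrak g]=\bigoplus_{\alpha\ne\alpha'}\operatorname{Hom}(F_\alpha,F_{\alpha'})_Y$. The quotient is therefore $E_Y$. Splitting orthogonally in $V$ gives an isomorphism of smooth equivariant complex vector bundles
$$T\mathcal Y\oplus E\cong\mathcal Y\times V. \tag{3}$$

If $E$ has odd rank, add a trivial line with trivial action to both $E$ and $V$, and add its real part to $E_{\mathbb R}$. Then $E$ has even rank and (3) still holds. The nonzero weight spaces of $V$ are $V_+$ and $V_-$, of weights $+1$ and $-1$. Each has dimension $d=mk(n-k)$.

### 5.2. The two Floer groups

Apply §4 to $(\mathcal Y,E)$. The circle acts on $\widehat{\mathcal Y}$, fixing the coordinate $z$ and preserving $\Phi$, $W$ and the $\widehat L_j$. Apart from the possible trivial line, $E_Y$ is the centralizer of $Y$ in $\mathfrak g$. Hence $\widehat{\mathcal Y}$ embeds equivariantly in $\mathfrak g\times\mathfrak g\times\mathbb C^2$, and once again $\iota$ and $\mathbb T$ have the same fixed points.

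Let $E^\iota$ be the invariant part of $E|_{\mathcal Y^\iota}$. It is a parallel holomorphic orthogonal summand, with real form $E_{\mathbb R}^\iota$. From the defining formulas, $(W^\iota,\widehat L_0^\iota,\widehat L_1^\iota)$ is exactly the result of applying §4 to $(\mathcal Y^\iota,L_0^\iota,L_1^\iota)$ and $E^\iota$. For small $\epsilon$, Proposition 4 applies to both constructions. Together with Lemma 3, it gives
$$HF(\widehat L_0,\widehat L_1)\cong H_{n,symp}(\kappa),\qquad HF(\widehat L_0^\iota,\widehat L_1^\iota)\cong H_{k,symp}(\kappa)\oplus H_{n-k,symp}(\kappa). \tag{4}$$

It remains to check the hypothesis of Theorem 2 for $(W,\widehat L_0,\widehat L_1)$.

### 5.3. The normal bundle

The hypersurface $\widehat{\mathcal Y}\subset E\times\mathbb C$ is cut out transversally by an invariant function. By (3), there are equivariant isomorphisms
$$TW\oplus\underline{\mathbb C}\ \cong\ \pi^*(T\mathcal Y\oplus E)\oplus\underline{\mathbb C}\ \cong\ W\times(V\oplus\mathbb C).$$
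Along $W^\iota$, the normal bundle $N$ is the part of nonzero weight. So its two weight subbundles are trivial, with fibres $V_+$ and $V_-$. They are orthogonal for the invariant Kähler metric. Applying Gram–Schmidt to each gives a unitary trivialization
$$N\cong W^\iota\times(\mathbb C^d\oplus\mathbb C^d),\qquad \zeta\cdot(v,w)=(\zeta v,\zeta^{-1}w).$$

### 5.4. The Lagrangian subbundles

For $g\in U(d)$, let $\Gamma(g)=\{(v,g\bar v):v\in\mathbb C^d\}$. This is a Lagrangian subspace of $\mathbb C^d\oplus\mathbb C^d$.

*Every $\mathbb T$-invariant Lagrangian subspace $\Lambda$ has this form.* Indeed, if $(v,w)\in\Lambda$, then $(iv,-iw)\in\Lambda$. The symplectic pairing of these two vectors is $|v|^2-|w|^2$, so $|v|=|w|$. Hence $\Lambda$ projects injectively to the first factor, and by dimension the projection is an isomorphism. So $\Lambda$ is the graph of a real-linear isometry $v\mapsto w$. This isometry sends $iv$ to $-iw$, so it is $v\mapsto g\bar v$ for a unique $g\in U(d)$.

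The Lagrangians $\widehat L_j$ are $\mathbb T$-invariant. Their normal subbundles therefore have the form $N_j=\Gamma(g_j)$, for continuous maps
$$g_j:\widehat L_j^\iota\to U(d).$$

By Lemma 3 and §5.2, $\widehat L_j^\iota$ is a disjoint union of sphere bundles over products of complex projective spaces. The spheres have dimension $\operatorname{rank}E_{\mathbb R}^\iota$. This number is even, because $E_{\mathbb R}$ has even rank and every nontrivial irreducible real representation of $\mathbb T$ has dimension two. By the Gysin sequence, $\widehat L_j^\iota$ has no integral cohomology in odd degrees. The Atiyah–Hirzebruch spectral sequence then gives
$$[\widehat L_j^\iota,\,U]=K^{-1}(\widehat L_j^\iota)=0.$$

Thus, for large $l$, both maps $g_j\oplus I_l$ are null-homotopic in $U(d+l)$. Applying $\Gamma$, we see that $N_j\oplus\Gamma(I_l)$ is homotopic to a constant Lagrangian subbundle of $N\oplus\underline{\mathbb C}^{2l}$. Lagrangian Grassmannians are connected. We may therefore replace $\Gamma(I_l)$ by $\mathbb R^{2l}$ or $i\mathbb R^{2l}$, and the final constant by $\mathbb R^{2d+2l}$ or $i\mathbb R^{2d+2l}$.

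This is the hypothesis of Theorem 2. By (4), the resulting spectral sequence has the $E^1$ and $E^\infty$ pages stated in Theorem 1. ∎
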